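# Quasibound states of near extremal dilatonic black holes at arbitrary scalar mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lifetime of a bosonic cloud decides how closely a black hole resembles an atom. We find all quasibound states of a massive scalar field around a near extremal GMGHS black hole, in any bounded range of frequencies, for every multipole $l$ and every field mass $\mu$. We first prove a matching condition whose error bound is uniform in the overtone number and across the mass gap of the throat. Below the gap we obtain the decay rates in closed form and correct the known first order shift of the levels. For $\mu M>(2l+1)/4$ we find two further families, a ladder of throat modes and a series of highly excited states with log-periodic widths. With $\tau=1-Q^2/2M^2$ and $T=\ln(1/\tau)$, the largest decay rate is of order $T^{-3/2}\tau^{\sqrt{(2l+1)^2-16\mu^2M^2}}$, $T^{-5}$ or $T^{-1}$, according as $\mu M$ is below, at or above $(2l+1)/4$.

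## I. INTRODUCTION

An atom is recognized by its spectral lines, and each line has a position and a width. The same is true of a black hole surrounded by a light bosonic field. Gravity binds the field into hydrogen-like levels, while absorption at the horizon gives each level a finite lifetime [1–3]. The widths of these quasibound states decide how long a cloud survives, and hence whether it can leave a trace in gravitational waves.

The charged dilatonic black hole of Gibbons and Maeda and of Garfinkle, Horowitz and Strominger (GMGHS) [4,5] is exceptional in this respect. Near extremality it develops a long throat in which waves of low frequency cannot propagate [6]. Huang and Zhang [7] studied its scalar quasibound states by continued fractions and by matching near and far solutions. For $\mu M<(2l+1)/4$ they gave a series for the real part of the frequency and the exponent of the decay rate, without its prefactor or an error estimate. They later solved the exactly extremal problem, whose levels are real [8], and treated Dirac fields [9].

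Related work includes spectra based on a polynomial condition for confluent Heun functions [10,11], connection formulas for the confluent Heun equation [12], and massive quasinormal modes [13]. To our knowledge, the near extremal quasibound spectrum has not been determined for heavier fields. Nor has it been shown, for any mass, that the known states are the only ones.

We settle both questions. Put $\Omega=2M\omega$, $m=2M\mu$ and $L=l+1/2$, and let $\tau$ and $T$ be as in the abstract. Fix $l$, $m>0$ and any $R>\max(L,m)$. For sufficiently small $\tau$, the quasibound states with $|\Omega|\le R$ and $\mathrm{Re}\,\Omega\ge0$ are exactly the following.

1. There is one state for each level of the extremal hole. Its width is given by Eq. (21), uniformly in the overtone number if $m<L$. For $m=L$ the high overtones obey Eq. (33).
2. If $m>L$, a ladder of throat modes fills the interval $L<\mathrm{Re}\,\Omega<m$, see Eq. (27).
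3. If $m>L$, this ladder continues into an infinite series that accumulates at $\Omega=m$, see Eqs. (31) and (32).

The largest decay rate among all these states is

$$
\max|\mathrm{Im}\,\Omega|\asymp
\begin{cases}
T^{-3/2}\,\tau^{2\sqrt{L^2-m^2}}, & m<L,\\
T^{-5}, & m=L,\\
T^{-1}, & m>L,
\end{cases}\tag{1}
$$

where $\asymp$ means that the ratio of the two sides stays between positive constants.

The leading form of our matching condition is that of Ref. [7], and the extremal levels are those of Refs. [7,8]. Resonance ladders of long one-dimensional cavities, including inverse cube widths at a threshold, are familiar in other settings [14,15]. We also use a standard weighted energy argument, as in Ref. [16], and the idea of a quantum defect [17].

Section II sets up the eigenvalue problem. Section III derives the matching condition and bounds its error. Section IV solves it in each regime, and Sec. V discusses the results.

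## II. MASSIVE SCALAR FIELD IN THE GMGHS SPACETIME

### A. The background metric

In the Einstein frame the metric is

$$
ds^2=-Fdt^2+\frac{dr^2}{F}+r(r-r_-)(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),\qquad F=1-\frac{r_+}{r},\tag{2}
$$

with $r_+=2M$ and $r_-=Q^2/M$. Thus $\tau=1-r_-/r_+$. The parameter $\eta$ of Ref. [7] is related to $T$ by $T=\eta-\ln2+o(1)$.

### B. Massive Klein-Gordon equation

Let $z=r/r_+-1=e^y$ and $\xi=y+T$. For $\Phi=e^{-i\omega t}Y_l(\vartheta,\varphi)(z+\tau)^{-1/2}u(y)$, the equation $\nabla^2\Phi=\mu^2\Phi$ becomes

$$
u''=\left[L^2+N+m^2z(1+z)-\Omega^2(1+z)^2\right]u=\left[\beta^2+N+U\right]u.\tag{3}
$$

A prime on a radial function denotes $d/dy$, and

$$
N=-\frac{l(l+1)}{1+e^\xi}-\frac{1}{4(1+e^\xi)^2},\qquad U=k^2z^2-2k\kappa z,\tag{4}
$$

$$
\beta=\sqrt{L^2-\Omega^2},\qquad k=\sqrt{m^2-\Omega^2},\qquad \kappa=\frac{m^2}{2k}-k.\tag{5}
$$

Equation (3) is exact. Its potential is the sum of two solvable potentials a distance $T$ apart, and the charge enters only through this distance. Waves propagate in the throat between them only above the gap $\Omega=L$. Note that $|N|\le L^2\tau/z$, and that $L^2+N$ increases from $0$ to $L^2$.

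### C. Quasibound states

Let $g$ be the ingoing Frobenius solution, $g\simeq e^{-i\Omega\xi}/\Gamma(1-2i\Omega)$ as $\xi\to-\infty$. With this normalization it is entire in $\Omega$. For $\mathrm{Re}\,k>0$, let $f$ be a solution that decays at infinity. The quasibound frequencies are the zeros of

$$
D(\Omega)=[g,f],\qquad [u,v]\equiv uv'-u'v.\tag{6}
$$

Positivity of the energy excludes growing modes, and the zeros come in pairs $\Omega,-\bar\Omega$. We therefore search the quadrant $\mathcal Q=\{|\Omega|\le R,\ \mathrm{Re}\,\Omega\ge0,\ \mathrm{Im}\,\Omega\le0\}$. There $k$ and $\beta$ lie in the closed first quadrant and $\mathrm{Im}\,\kappa\le0$. We write $b=\mathrm{Re}\,\beta\ge0$, and above the gap $\beta=ip$ with $p=\sqrt{\Omega^2-L^2}$.

At extremality $N=0$, and Eq. (3) has the solutions $\phi_{\pm\beta}$, where

$$
\phi_\beta=z^\beta e^{-kz}\,{}_1F_1\!\left(\tfrac12+\beta-\kappa;1+2\beta;2kz\right).\tag{7}
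$$

They depend on $k$ and $\kappa$ only through $k^2$ and $k\kappa$, so at fixed $z$ they stay bounded as $k\to0$. The extremal levels are given by [7,8]

$$
\kappa-\beta=n+\tfrac12,\qquad n=0,1,2,\dots\tag{8}
$$

The left side increases on $0<\Omega<\min(L,m)$, with derivative $\Omega S$, where

$$
S=\frac1\beta+\frac1k+\frac{m^2}{2k^3}.\tag{9}
$$

Hence level $n$ exists precisely when $m<m_n$, where

$$
m_n^2=L^2+\left[\sqrt{L^2+(n+\tfrac12)^2}-n-\tfrac12\right]^2.\tag{10}
$$

Below, $c$ and $C$ are positive constants independent of $\tau$, $\Omega$ and $n$. We write $\tilde O(X)$ for a quantity bounded by $CT^C X$, and $\|u\|^2=|u(0)|^2+|u'(0)|^2$. Standard formulas for special functions are taken from Ref. [18].

## III. ANALYTICAL METHOD

### A. Near horizon solution

Without $U$, the ingoing solution is

$$
g_0=\frac{(1+e^\xi)^{1/2}e^{-i\Omega\xi}}{\Gamma(1-2i\Omega)}\,{}_2F_1\!\left(\tfrac12+\beta-i\Omega,\tfrac12-\beta-i\Omega;1-2i\Omega;-e^\xi\right).\tag{11}
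$$

At large $\xi$, with a relative correction $O(e^{-\xi})$ in each term,

$$
g_0\simeq A(\beta)e^{\beta\xi}+A(-\beta)e^{-\beta\xi},\qquad A(\beta)=\frac{\Gamma(2\beta)}{\Gamma(\frac12+\beta-i\Omega)^2}.\tag{12}
$$

We show that for all bounded $\Omega$ the exact solution and its derivative satisfy, at $y=0$,

$$
g=A(\beta)\tau^{-\beta}\phi_\beta+A(-\beta)\tau^{\beta}\phi_{-\beta}+\tilde O(\tau^{1/2-b}).\tag{13}
$$

The second term is to be dropped when $b>1/4$.

Consider the throat $y_0\le y\le0$, where $y_0=-T-\ln2$, and the equation $u''=(\beta^2+V)u$ with $V=N$, $U$ or $N+U$. Its transfer matrix from $y'$ to $y$ is $\tilde O(e^{b|y-y'|})$. Indeed, the two end intervals of length $2\ln T$ cost at most a power of $T$. Between them $|V|\le CT^{-2}$ and $|\beta^{-1}\sinh\beta(y-y')|\le Te^{b|y-y'|}$, so Gronwall's inequality applies.

The Frobenius series in $z/\tau$ is analytic in $\tau$, so $g=g_0+O(\tau)$ at $y_0$. On the left half of the throat $|U|\le C\tau^{1/2}$. Variation of constants then gives $g=g_0+\tilde O(\tau^{(1-b)/2})$ at the midpoint $y=-T/2$.

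Suppose first that $\beta$ is at least $1/T$ away from $\frac12\mathbb Z$, so that all pole factors are $\tilde O(1)$. At the midpoint, $g$ and the two-term sum in Eq. (13) both equal the right side of Eq. (12) up to $\tilde O(\tau^{(1-b)/2})$. On the right half of the throat their equations differ by $|N|\le C\tau^{1/2}$. At $y=0$ they therefore differ by $\tilde O(\tau^{1/2-b})$. For $b>1/4$ the second term is $\tilde O(\tau^b)$ and is absorbed in this error.

The excluded neighborhoods are covered by the maximum principle. Near $\beta=0$ the two-term sum is even in $\beta$ and holomorphic in $\Omega$. Near the other points the first term alone is holomorphic. This proves Eq. (13).

### B. Far region solution

Without $N$, the decaying solution is a Whittaker function,

$$
f_0=\frac{W_{\kappa,\beta}(2kz)}{\sqrt{2kz}}=\frac{\Gamma(2\beta)(2k)^{-\beta}}{\Gamma(\frac12+\beta-\kappa)}\,\phi_{-\beta}+(\beta\to-\beta).\tag{14}
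$$

Set $\mathcal M=|\Gamma(\frac12+\kappa)|e^{\pi|\mathrm{Im}\,\kappa|}$ for $|k|<m/2$, and $\mathcal M=1$ otherwise. Then $\|f_0\|\le C\mathcal M$. Away from $k=0$ this follows by continuity. For $k\to0$ it follows from

$$
\frac{1}{\Gamma(\frac12+\beta-\kappa)}=\frac{\Gamma(\frac12+\kappa-\beta)}{\pi}\cos\pi(\kappa-\beta),\tag{15}
$$

Stirling's formula and $2k\kappa\to m^2$. The apparent poles at integer $2\beta$ are again removed by the maximum principle, since $f_0$ is entire in the index $\beta$.

Highly excited states extend to arbitrarily large distances, so we need a comparison of $f$ with $f_0$ that is uniform as $k\to0$. It rests on the estimate

$$
\int_0^\infty\frac{|v|^2}{z}\,dy\le C\|v\|^2,\qquad v=f\ \text{or}\ f_0.\tag{16}
$$

To prove it, let $P=L^2+N$ or $P=L^2$, respectively. Multiply the equation for $v$ by $\bar v$ and integrate over $y\ge0$. The imaginary and real parts give

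$$
|\mathrm{Im}\,\Omega^2|\int(1+z)^2|v|^2\le\|v\|^2,\qquad \int|v'|^2\le\|v\|^2+|\Omega|^2\int(1+z)^2|v|^2.
$$

Hence $|\mathrm{Im}\,\Omega^2|\int|vv'|\le C\|v\|^2$. Now define

$$
E=\frac{|v'|^2}{(1+z)^2}+\left[\mathrm{Re}\,\Omega^2-\frac{m^2z}{1+z}-\frac{P}{(1+z)^2}\right]|v|^2.
$$

Its derivative is

$$
E'=-\frac{2z|v'|^2}{(1+z)^3}-\left[\frac{m^2z}{(1+z)^2}+\left(\frac{P}{(1+z)^2}\right)'\right]|v|^2+2\,\mathrm{Im}\,\Omega^2\;\mathrm{Im}(\bar v'v).\tag{17}
$$

Since $P'\ge0$ and $P\le L^2$, the bracket exceeds $m^2/(8z)$ once $z\ge z_1=\max(1,4L^2/m^2)$. On the fixed interval $1\le z\le z_1$, both $v$ and $v'$ are bounded by $C\|v\|$. Integrating Eq. (17) from $z_1$ to infinity, where $E=0$, proves Eq. (16).

Because $[f,f_0]'=-Nff_0$, Eq. (16) gives $|[f,f_0]|\le C\tau\|f\|\|f_0\|$ at $y=0$. The Cauchy data of $f$ and $f_0$ are thus parallel up to an angle $O(\tau)$. After rescaling $f$ by a continuous, nowhere vanishing function of $\Omega$, we have

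$$
\|f-f_0\|\le C\tau\|f_0\|.\tag{18}
$$

Such a rescaling does not change winding numbers, so Rouché's theorem remains available.

### C. Matching the two solutions

Combining Eqs. (13), (14) and (18) with $[\phi_\beta,\phi_{-\beta}]=-2\beta$, we obtain

$$
D=-\frac{G(\beta)-G(-\beta)}{2\beta}+\tilde O(\tau^{1/2-b}\mathcal M),\tag{19}
$$

$$
G(\beta)=\frac{\Gamma(1+2\beta)^2\,(2k\tau)^{-\beta}}{\Gamma(\frac12+\beta-i\Omega)^2\,\Gamma(\frac12+\beta-\kappa)}.\tag{20}
$$

Again $G(-\beta)$ is dropped when $b>1/4$. The equation $G(\beta)=G(-\beta)$ is the matching condition of Ref. [7], apart from $O(\tau)$ terms kept there in $\beta$ and $\kappa$. The new element is the error bound, which holds uniformly up to $\beta=0$ and $k=0$, and locally uniformly in $m$.

## IV. RESULTS

### A. States below the gap

Consider first the region $b\ge b_0$, for any fixed $b_0>0$, and put $\varepsilon=\tau^{\min(1/2,\,2b)}$. Here $D=-G(\beta)/2\beta+\tilde O(\varepsilon\tau^{-b}\mathcal M)$.

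The factor $1/\Gamma(\frac12+\beta-i\Omega)$ has no zeros in this region, because $\frac12+\beta-i\Omega=-j$ would imply $\beta=-[L^2+(j+\frac12)^2]/(2j+1)<0$. A zero of $1/\Gamma(\frac12+\beta-\kappa)$ requires $\mathrm{Re}\,\kappa>0$, hence $\mathrm{Re}\,k>0$. Then $\phi_\beta$ is an eigenfunction of the positive self-adjoint extremal problem, so $\Omega$ is one of the real levels (8).

Near level $n$ we use the coordinate $\zeta=\kappa-\beta-n-\frac12$. Outside discs of a small fixed radius in $\zeta$, we have $|G(\beta)|\ge c\tau^{-b}\mathcal M$. This follows from Eq. (15) for small $k$ and from compactness otherwise. By Rouché's theorem each disc contains exactly one quasibound frequency $\Omega_n$, at $\zeta=\tilde O(\varepsilon)$, and the region contains no others.

Its imaginary part is

$$
\boxed{\ \mathrm{Im}\,\Omega_n=-\frac{\sinh2\pi\Omega}{2\pi\Omega}\,\frac{\Gamma(n+2\beta+1)\,|\Gamma(\frac12+\beta+i\Omega)|^4}{n!\,\Gamma(2\beta)^2\,\Gamma(2\beta+1)^2}\,\frac{(2k\tau)^{2\beta}}{S}\,\big[1+\tilde O(\varepsilon)\big]\ }\tag{21}
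$$

uniformly in $n$. The right side is evaluated at the extremal level. This width can be far smaller than the error in Eq. (19), so it needs a separate argument.

At the level, $\phi_\beta$ is the eigenfunction $\phi_n=z^\beta e^{-kz}L_n^{2\beta}(2kz)/L_n^{2\beta}(0)$. For $j=-1,0,1,2$, respectively, the Laguerre integrals are

$$
\int_0^\infty t^{2\beta+j-1}e^{-t}\big[L_n^{2\beta}(t)\big]^2dt=\frac{\Gamma(n+2\beta+1)}{n!}\left\{\frac{\kappa}{\beta(4\beta^2-1)},\ \frac1{2\beta},\ 1,\ 2\kappa\right\},\tag{22}
$$

the first for $\beta>1/2$. They give the norm

$$
\mathcal N=\int_{-\infty}^{\infty}(1+z)^2\phi_n^2\,dy=\frac{n!\,\Gamma(2\beta+1)^2\,S}{2(2k)^{2\beta}\,\Gamma(n+2\beta+1)}\asymp S.\tag{23}
$$

Choose the larger of the two Cauchy data of $\phi_n$ at $y=0$. Normalize $f$ and $f_0$ so that their corresponding datum has this same value. This is possible on a $\zeta$ disc of radius independent of $n$, because $f_0/\Gamma(\frac12+\kappa)$ is bounded there and equals $\phi_n$ times a factor of modulus $\asymp1$ at the center. Now $f$ is holomorphic in $\Omega$ and real for real $\Omega$.

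Let $w=[\phi_\beta,f_0]$. Differentiating the extremal equation with respect to $\Omega^2$ and applying Green's identity gives $dw/d\Omega=2\Omega\mathcal N$ at the level, so $dw/d\zeta\asymp1$. For $|\zeta|\le1/T$, Eqs. (13) and (18) give

$$
d\equiv\frac{\tau^\beta D}{A(\beta)}=w+\tilde O(\varepsilon).
$$

By Cauchy's estimate the same holds for the $\zeta$ derivatives.

Define $\tilde d$ in the same way from the outgoing solution $\tilde g(\Omega)=g(-\Omega)$. Then $\tilde d(\Omega)=\overline{d(\bar\Omega)}$, so $\tilde d(\bar\Omega_n)=0$. At $\Omega_n$ itself, $f=\tau^\beta A(\beta)^{-1}[1+\tilde O(\varepsilon)]\,g$. The exact Wronskian $[\tilde g,g]=-i\pi^{-1}\sinh2\pi\Omega$ therefore yields

$$
\tilde d(\Omega_n)=-\frac{i\,\tau^{2\beta}\sinh2\pi\Omega}{\pi|A(\beta)|^2}\,[1+\tilde O(\varepsilon)].
$$

On the other hand,

$$
\tilde d(\Omega_n)-\tilde d(\bar\Omega_n)=2i\,\mathrm{Im}\,\Omega_n\cdot2\Omega\mathcal N\,[1+\tilde O(\varepsilon)].
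$$

Equating the two expressions proves Eq. (21).

As a check, for $l=n=0$ and $\mu M\ll1$ Eq. (21) gives $M\,\mathrm{Im}\,\omega\simeq-8(\mu M)^6\tau^{2\beta}$ with $2\beta\to1$. This is the Schwarzschild rate [3] multiplied by the ratio of the horizon areas.

We turn to the displacement of a level at fixed $n$. Let $u=f$ at $\Omega_n$, and let $\Omega$ denote the extremal level. Green's identity gives

$$
(\Omega_n^2-\Omega^2)\int_{y_0}^\infty(1+z)^2\phi_nu\,dy=\int_{y_0}^\infty N\phi_nu\,dy+[\phi_n,u](y_0).
$$

As $\tau\to0$, $u$ tends to $\phi_n$ and decays at infinity uniformly in $\tau$. In the throat $|u|\le Cz^\beta$, because for fixed $\beta>0$ Gronwall's inequality costs no power of $T$. Dominated convergence then applies in two cases.

For $\beta>1/2$, the right side divided by $\tau$ tends to $-l(l+1)\int\phi_n^2z^{-1}dy$. For $\beta<1/2$ we use the variable $\xi$, in which $\tau^{-\beta}u\to g_0/A(\beta)$ and $\tau^{-\beta}\phi_n\to e^{\beta\xi}$. Since $[e^{\beta\xi},g_0]'=Ne^{\beta\xi}g_0$, the right side divided by $\tau^{2\beta}$ tends to $-2\beta A(-\beta)/A(\beta)$. Thus

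$$
\Omega_n-\Omega=-[1+o(1)]\times
\begin{cases}
\dfrac{l(l+1)(2\Omega^2-m^2)}{\Omega\,\beta(4\beta^2-1)\,S}\;\tau, & \beta>\frac12,\\[3mm]
\dfrac{\beta\,A(-\beta)}{\Omega\,\mathcal N\,A(\beta)}\;\tau^{2\beta}, & \beta<\frac12.
\end{cases}\tag{24}
$$

For $l\ge1$ and small $\mu M$, the shift of $\mathrm{Re}\,\omega/\mu$ is $-\tau(\mu M)^4/(\tilde n^3L)$, where $\tilde n=n+l+1$. References [7,8] have instead $\tau(\mu M)^4[\tilde n^{-4}-2/(\tilde n^3L)]$. The difference arises because their near and far equations omit other terms of order $\tau$.

Our value can be checked by adding it to the extremal coefficient $15/(8\tilde n^4)-2/(\tilde n^3L)$ and setting $\tau=1$. The result is the known Schwarzschild fine structure $15/(8\tilde n^4)-3/(\tilde n^3L)$ [3].

### B. Throat modes

Let $m>L$, and work in a small neighborhood, independent of $\tau$, of a segment $L\le\Omega\le m'$ with any $m'<m$. There $G(\pm\beta)$ have no zeros, except for a simple zero at $\beta=0$ when $m$ is one of the $m_n$. Put $\sigma=1/2$ in that case and $\sigma=0$ otherwise. Define $\Lambda$ by

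$$
\frac{G(-\beta)}{G(\beta)}=(-1)^{2\sigma}e^{-2\beta\Lambda},\tag{25}
$$

on the branch that is finite at $\beta=0$. Then $\Lambda$ is even in $\beta$, hence holomorphic in $\Omega$, and $\Lambda-T$ does not depend on $\tau$. From $|\Gamma(\frac12+ix)|^2=\pi/\cosh\pi x$ we find on the segment

$$
\mathrm{Im}\,\Lambda=H(\Omega)\equiv\frac1{2p}\ln\frac{\cosh\pi(\Omega+p)}{\cosh\pi(\Omega-p)}.\tag{26}
$$

Here $0<H<\pi$ and $H(L)=\pi\tanh\pi L$.

Up to a nonvanishing factor independent of $\tau$, the main term of Eq. (19) is $p^{-1}\sin p\Lambda$ for $\sigma=0$, and $\cos p\Lambda$ for $\sigma=1/2$. The map $p\mapsto p\Lambda$ has derivative $T+O(1)$, so it is one to one on a thin rectangle around the real $p$ interval. By Rouché's theorem there is exactly one mode within $\tilde O(\tau^{1/2})$ of each solution of

$$
p\Lambda=\pi(j-\sigma),\qquad j=1,2,\dots,
$$

and there are no others.

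These solutions obey $\mathrm{Im}\,p=-\mathrm{Re}\,p\;\mathrm{Im}\,\Lambda/\mathrm{Re}\,\Lambda$, while $\mathrm{Im}\,\Omega^2=\mathrm{Im}\,p^2$. With $p_j=\pi(j-\sigma)/T$ and $x_j=\sqrt{L^2+p_j^2}$, we obtain uniformly in $j$

$$
\boxed{\ \mathrm{Re}\,\Omega_j=x_j+O\!\left(\frac{p_j^2}{T}\right),\qquad \mathrm{Im}\,\Omega_j=-\frac{p_j^2\,H(x_j)}{x_j\,T}\left[1+O\!\left(\frac1T\right)\right].\ }\tag{27}
$$

In the bulk of the ladder the widths are of order $T^{-1}$. At fixed $j$ they behave as $\pi^3(j-\sigma)^2\tanh(\pi L)/(LT^3)$.

We can also follow a level as it reaches the gap. Put $\Delta=\kappa-n-\frac12$, and let $m\to m_n$ so that $\Delta=a/T$ at $\Omega=L$, with $a$ real and fixed. Define $\Lambda$ by Eq. (25) with $\sigma=0$, using the nonvanishing function $G(\beta)/(\beta-\Delta)$ in place of $G(\beta)$. Equation (26) is unchanged. The main term of Eq. (19) is now proportional to

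$$
\cos\theta-\Delta\Lambda\,\frac{\sin\theta}{\theta},\qquad\theta=p\Lambda.
$$

For bounded $\theta$ we have $\Delta\Lambda=a+O(1/T)$, so the modes correspond to the roots of $\theta\cot\theta=a$. These are real and simple in $\theta^2$, being the eigenvalues of $-v''=\theta^2v$ with $v(0)=0$ and $v'(1)=av(1)$.

It follows that $\mathrm{Im}\,\Omega=O(T^{-3})$, and hence $\mathrm{Im}(\Delta\Lambda)=aH(L)/T+O(T^{-2})$. Linearizing $\theta\cot\theta$ about a root and using $\Omega^2=L^2+\theta^2/\Lambda^2$ gives

$$
\mathrm{Re}\,\Omega=L+\frac{\theta^2}{2LT^2}+O(T^{-3}),\qquad
\mathrm{Im}\,\Omega=-\frac{\pi\tanh\pi L}{LT^3}\,\frac{\theta^3}{\theta-\sin\theta\cos\theta}+O(T^{-4}).\tag{28}
$$

For large positive $a$ the lowest root is imaginary, and Eq. (28) joins Eq. (21). For large negative $a$ this root tends to $\pi$, and the state becomes the lowest throat mode. The shape of the crossover is the same for all $l$ and $n$.

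### C. Highly excited states

Let $m\ge L$ and $|k|\le\delta$, with $\delta$ small and fixed. By Eq. (15) we can write $G(\beta)=J(\beta)\cos\pi(\kappa-\beta)$. Define

$$
\varrho=\frac{J(-\beta)}{J(\beta)}=e^{-2\beta\hat\Lambda},\qquad s=e^{2\pi i\beta},\qquad Y=e^{-2\pi i\kappa}.
$$

Stirling's formula gives $\hat\Lambda=T+\chi+O(k^2)$ and $d\hat\Lambda/d\Omega=O(1)$, where $\chi$ is a constant with $\mathrm{Im}\,\chi=H(m)$. In $\mathcal Q$ we have $|Y|\le1$, and $D=0$ becomes

$$
1+sY-\varrho(s+Y)=\tilde O(\tau^{1/2}|\beta|).\tag{29}
$$

**The case $m>L$.** Let $p_*$, $s_*=e^{-2\pi p_*}$ and $\varrho_*$ be the values at $\Omega=m$. Equation (26) shows that $1<|\varrho_*|<1/s_*$, and $|\varrho|=\tau^{2b}|\varrho_*|[1+O(\delta^2)]$. Hence $|s\varrho|\le1-c$.

A solution of Eq. (29) has $Y(\varrho-s)\simeq1-s\varrho$, so $|Y|\ge c$. For real $s$,

$$
|\varrho-s|^2-|1-s\varrho|^2=(|\varrho|^2-1)(1-s^2).
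$$

Since $|Y|\le1$ and $s=s_*+O(\delta^2)$, a solution also has $|\varrho|\ge1-O(\delta^2)$. All modes therefore lie in the layer $-C\le\mathrm{Im}\,\kappa\le0$, $|\varrho|\ge1-c$, just below the real interval $\Omega<m$. In this layer $\arg k=O(|k|)$ and $\mathrm{Im}\,\Omega=O(1/T)$, while $|s\varrho|$ and $|s/\varrho|$ stay below a constant less than one.

There Eq. (29) reads $e^{-2\pi i\Theta}=1+\tilde O(\tau^{1/2})$, with

$$
\Theta=\kappa+\frac{p\hat\Lambda}{\pi}+\frac{\ln(1-s\varrho)-\ln(1-s/\varrho)}{2\pi i}.\tag{30}
$$

Differentiation gives

$$
\frac{d\Theta}{d\Omega}=\Omega\left(\frac{m^2}{2k^3}+\frac1k\right)+\frac{T\Omega}{2\pi p}\left[\frac{1+s\varrho}{1-s\varrho}+\frac{1+s/\varrho}{1-s/\varrho}\right]+O(1).
$$

Both fractions in the bracket are bounded and have real parts greater than $c$. So the real part and the modulus of $d\Theta/d\Omega$ are both $\asymp T+|k|^{-3}$. Moreover,

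$$
\mathrm{Im}\,\Theta=\mathrm{Im}\,\kappa+\frac1{2\pi}\ln\left|\frac{\varrho-s}{1-s\varrho}\right|
$$

lies between two positive constants on the real axis, and is negative on the lower edge of the layer.

Each vertical line thus meets the curve $\mathrm{Im}\,\Theta=0$ exactly once. Along this curve $\Theta$ increases strictly, and it tends to infinity as $\Omega\to m$. By Rouché's theorem each integer value of $\Theta$ gives exactly one mode, and

$$
|\mathrm{Im}\,\Omega|\asymp\frac{1}{T+|k|^{-3}}.\tag{31}
$$

The throat ladder therefore turns into a hydrogen-like series at $|k|\sim T^{-1/3}$.

For $\mathrm{Re}\,\kappa\gg T^{1/2}$ we may replace $\varrho$ and $s$ by $\varrho_*$ and $s_*$. Using $\Omega\simeq m-m^3/(8\kappa^2)$, we find

$$
\mathrm{Im}\,\Omega=-\frac{m^3}{8\pi(\mathrm{Re}\,\kappa)^3}\ln\left|\frac{\varrho_*-s_*}{1-s_*\varrho_*}\right|\,[1+o(1)],\qquad \varrho_*=e^{-2ip_*(T+\chi)}.\tag{32}
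$$

In units of the level spacing these widths do not vanish at extremality. They oscillate in $\ln(1/\tau)$ with period $\pi/\sqrt{m^2-L^2}$.

**The case $m=L$.** Now $\beta=k$. If $|Y|\le c_1$ with $c_1$ small, then $(s+Y)/(1+sY)=\exp[2\pi ik+O(c_1|k|)]$. Equation (29) becomes

$$
1-e^{-2k\tilde\Lambda}=\tilde O(\tau^{1/2}|k|),\qquad\tilde\Lambda=\hat\Lambda-i\pi+O(c_1).
$$

Since $H(L)<\pi$, we have $\mathrm{Im}\,\tilde\Lambda\le-c$. For $k$ in the first quadrant this implies $\mathrm{Re}(k\tilde\Lambda)\ge c|k|$, so there is no solution.

All modes therefore have $\mathrm{Im}\,\kappa=O(1)$ and $\arg k=O(|k|)$. There Eq. (29) is equivalent to

$$
\cos\pi(\kappa-\nu)=\tilde O(\tau^{1/2}),\qquad \nu=\frac1\pi\arctan\big(\tan\pi k\,\coth k\hat\Lambda\big).
$$

The quantum defect satisfies $\nu=k+O(1/T)$ and $d\nu/dk=O(1)$. Hence there is exactly one mode for each level (8).

For real $k$, up to relative errors $O(k+1/T)$,

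$$
\mathrm{Im}\,\nu=-\frac{k^2H(L)}{\sinh^2kT},\qquad \frac{d(\kappa-\nu)}{d\Omega}=\frac{L^3}{2k^3}.
$$

Since $|\mathrm{Im}\,\nu|\ge cT^{-2}\tau^{2\delta}$, the error $\tilde O(\tau^{1/2})$ is negligible. We conclude that

$$
\mathrm{Im}\,\Omega_n=-\frac{2\pi\tanh\pi L}{L^3}\,\frac{k^5}{\sinh^2kT}\left[1+O\!\left(k+\frac1T\right)\right],\tag{33}
$$

where $k\simeq L^2/(2n+1)$ is evaluated at the extremal level.

### D. Completeness and the largest decay rate

For small $b_0$, the part of $\mathcal Q$ with $b<b_0$ is a thin neighborhood of the segment $[L,R]$. The only portion not yet treated lies near real $\Omega\ge\max(L,m)$, away from $k=0$.

On the real axis there, $k=i|k|$ and $\kappa=-i\gamma$, with $\gamma=(\Omega^2+|k|^2)/(2|k|)\ge\Omega$. The function

$$
h(x)=e^{-2\pi p}\,\frac{\cosh\pi(x+p)}{\cosh\pi(x-p)}
$$

is increasing in $x$, and Eq. (20) gives

$$
\left|\frac{G(-\beta)}{G(\beta)}\right|=\frac{h(\Omega)}{\sqrt{h(\gamma)}}\le\sqrt{h(\Omega)}=e^{p(H-\pi)}.
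$$

If $\Lambda$ is defined by Eq. (25) with $\sigma=0$, then $\mathrm{Im}\,\Lambda\le(H-\pi)/2<0$. At nearby points of $\mathcal Q$ this implies $\mathrm{Re}(\beta\Lambda)\ge c|\beta|$, and so $|1-e^{-2\beta\Lambda}|\ge c|\beta|$. Equation (19) then gives $|D|\ge c\tau^{-b}$. There are no modes in this region, and the list in Sec. I is complete.

Equation (1) now follows in each of the three cases.

- For $m<L$, Eq. (21) gives $|\mathrm{Im}\,\Omega_n|\asymp k^3\tau^{2\sqrt{L^2-m^2+k^2}}$ uniformly in $n$, with $k\asymp1/(n+1)$. This is largest at $n\asymp T^{1/2}$, where it is of order $T^{-3/2}\tau^{2\sqrt{L^2-m^2}}$.
- For $m=L$, Eq. (33) is largest at $n\asymp T$, where it is of order $T^{-5}$. The levels with $k>\delta$ have widths bounded by a positive power of $\tau$.
- For $m>L$, Eqs. (21), (27) and (31) bound every width by $C/T$, and the bulk of the throat ladder attains this order.

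## V. DISCUSSION AND CONCLUSION

We have determined the quasibound spectrum of a scalar field around a near extremal GMGHS black hole for every field mass. Every state in a bounded frequency range becomes long-lived in the extremal limit, but the rate at which it does so changes abruptly at $\mu M=(2l+1)/4$.

Below this mass the throat is a tunnelling barrier for all levels. The exponential law of Huang and Zhang then holds, with the prefactor (21) and the level shift (24). Above it, only the finitely many levels with $m<m_n$ keep this protection. For $l=0$ the last of them is lost at $\mu M=\frac12(1-1/\sqrt2)^{1/2}\approx0.27$. The remaining states propagate along the throat and are partly reflected at its inner end, which acts as a mirror at the complex distance $\Lambda$. Their widths decrease only as inverse powers of $\ln(1/\tau)$.

The results are analytical and asymptotic in $\tau$. They concern a test field at fixed $l$, and the constants depend on $l$, $m$ and $R$. We have not treated frequencies that grow without bound as $\tau\to0$, nor the decay of general initial data. It would be interesting to see whether the Dirac clouds of Ref. [9], which also end at a critical mass, show the crossover (28).
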